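\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pto}{\overset{P}\longrightarrow}
\newcommand{\asto}{\overset{a.s.}\longrightarrow}
\DeclareMathOperator{\var}{var}

\begin{document}
\title[A Bernstein--von Mises theorem of Doob type]{A Bernstein--von Mises theorem of Doob type and the central limit theorem for exchangeable sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X_n)$ be exchangeable with directing measure $\mu$. For bounded $f$, put $Z=\mu(f)$, $Z_n=E(Z\mid X_1,\ldots,X_n)$ and
\begin{equation*}
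C_n=\sqrt n\,\Bigl\{\frac1n\sum_{k=1}^nf(X_k)-Z_n\Bigr\},\qquad D_n=\sqrt n\,(Z_n-Z).
\end{equation*}
Whatever the prior, the conditional law of $D_n$ converges in probability if and only if its conditional variance does, and then $(C_n,D_n)\to\N(0,U)\times\N(0,V)$ stably. We next prove a semiparametric Bernstein--von Mises theorem in the setting of Doob's consistency theorem, namely for a parameter drawn from the prior. Suppose the prior is absolutely continuous along a family of curves. Then the posterior of a differentiable functional is asymptotically normal, in total variation and with the efficient variance, as soon as one estimator attains that variance. No contraction rate, entropy bound or bias condition is needed. Applications include Dirichlet mixtures, Gaussian process priors with arbitrarily rough continuous paths, and two semiparametric models. A conjecture of Berti, Crimaldi, Pratelli and Rigo on singular priors is disproved.
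\end{abstract}

\maketitle

\section{Introduction and motivations}\label{intro}

Limit theorems for posteriors on infinite dimensional spaces are of two kinds. Doob's theorem \cite{D} asks nothing of the prior, but it gives only consistency, and only for a parameter drawn from the prior. Bernstein--von Mises (BvM) theorems give a Gaussian approximation at a fixed parameter, but their hypotheses must be checked prior by prior, through contraction rates and bias estimates.

We show that, in Doob's setting, the Gaussian approximation holds under qualitative hypotheses alone.

Let $\theta$ have law $\pi$ and, given $\theta$, let $X_1,X_2,\ldots$ be i.i.d. with law $\mu=P_\theta$. By de Finetti's theorem, every exchangeable sequence in a standard Borel space is of this form. Write $\G_n=\sigma(X_1,\ldots,X_n)$ and $\mu_n=\frac1n\sum_{k\leq n}\delta_{X_k}$. For a function $f$, define $Z=\mu(f)$, $\sigma^2=\mu(f^2)-Z^2$, $Z_n=E(Z\mid\G_n)$ and
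\begin{gather*}
C_n=\sqrt n\,\bigl(\mu_n(f)-Z_n\bigr),\qquad D_n=\sqrt n\,(Z_n-Z),\\
W_n=C_n+D_n=\sqrt n\,\bigl(\mu_n(f)-Z\bigr).
\end{gather*}
Thus $C_n$ compares the Bayesian predictor with the empirical mean, and the conditional law of $D_n$ is the rescaled posterior of $Z$.

Berti, Crimaldi, Pratelli and Rigo \cite{BCPR11} proved, for general adapted sequences, that
\begin{equation}\label{clt}
(C_n,D_n)\longrightarrow\N(0,U)\times\N(0,V)\quad\text{stably}
\end{equation}
under conditions on the increments $Z_{n+1}-Z_n$. Results of this type are now a basic tool of predictive inference; see \cite{BC,FNPRW,FP}. They are well suited to urns, where $Z_n$ is explicit. For most nonparametric priors, however, very little is known about $Z_{n+1}-Z_n$. In \cite{BCPR09}, the same authors proved that $C_n\to0$ whenever the law of $(X_n)$ is absolutely continuous with respect to that of a Dirichlet sequence. They pointed out the need for other reference laws, and made a conjecture on singular priors. See also \cite{BPR18}.

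Our first result (Theorem \ref{first}) concerns arbitrary priors. The conditional law of $D_n$ converges in probability if and only if
\begin{equation*}
n\var(Z\mid\G_n)\Pto V\quad\text{for some }V,
\end{equation*}
and then \eqref{clt} holds with $U=\sigma^2-V$. So, the second moment alone forces the posterior to be Gaussian. Moreover, $C_n\to0$ in probability is equivalent to the BvM property for $Z$, with centre $\mu_n(f)$ and variance $\sigma^2$.

Our main result (Theorem \ref{main}) identifies the limit, and it applies to nonlinear functionals $\psi(\theta)$ in general models. Suppose $\pi$ is absolutely continuous along countably many families of curves. For instance, $\theta$ may be a sequence of coordinates, each having a conditional density given the others. Let $\T_\theta$ be the closed span of the scores of these curves, let $\psi$ have gradient $g_\theta\in\T_\theta$, and suppose $V=P_\theta(g_\theta^2)$ is a positive function of $\mu$. Then, for any estimators $T_n$,
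\begin{equation*}
\bigl\lVert P\bigl(\sqrt n\,(\psi-T_n)\in\cdot\mid\G_n\bigr)-\N(0,V)\bigr\rVert_{TV}\Pto0
\end{equation*}
if and only if $T_n$ attains the information bound $V$. Hence, if any procedure at all is efficient, so is the posterior median, and credible intervals have the right coverage conditionally on $\theta$. Here are some consequences.

\begin{itemize}
\item Take a Dirichlet, Pitman--Yor or normalized random measure prior, a normal mixture driven by one of them, or a P\'olya tree. Then the BvM theorem holds for every square integrable linear functional and for the distribution function. Also, predictive and empirical distribution functions differ uniformly by $o_P(n^{-1/2})$.
\item Take as log-density any centred Gaussian process with continuous paths. Then the BvM theorem holds for every functional with a square integrable gradient. This covers the entropy and $\int p^2$, although the latter cannot be estimated at rate $\sqrt n$ uniformly over H\"older balls of order less than $1/4$; see \cite{BR}.
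\item For the centre of a symmetric density, the BvM theorem holds under every prior on the densities with finite Fisher information.
\end{itemize}
We also show that the conjecture in \cite{BCPR09} fails in two ways. For a singular continuous prior, $C_n$ may tend to $0$, and it may have no limit.

The closest result we know is in Section 7 of \cite{RBGK}: if a uniformly $\sqrt n$-consistent estimator exists, the posterior is $\sqrt n$-consistent for $\pi$-almost all $\theta$. That result gives the rate, but no limit law. Semiparametric BvM theorems at a fixed parameter are in \cite{BK,CR,FNV,RR,Ro}. Their hypotheses are quantitative, and a no-bias condition is essentially necessary for them; see \cite{CR}. To our knowledge, neither Theorem \ref{first} nor Theorem \ref{main} was available so far.

Several ideas are borrowed. Moving the parameter by $n^{-1/2}$ under an absolutely continuous law is the device behind Le Cam's almost everywhere convolution theorem \cite[Section 8.6]{V} and the van Trees inequality \cite{GL}. A change of variable in the prior is central in \cite{CR,RR}, and Stein's method is used for BvM theorems in \cite{Ro}. Our families of curves are akin to Alberti representations \cite{AM} and to the stratifications of \cite{DLS}. The moment recursion in Theorem \ref{first} is a discrete relative of those in stochastic localization \cite{E}. What removes the quantitative hypotheses is that, under the joint law, the gradient can be approximated by {\em fixed} combinations of scores, at a cost which does not grow with $n$.

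One limitation should be stressed. Convergence is in probability under the joint law of parameter and data, and almost sure only under an extra condition. Nothing is claimed at a prescribed $\theta$, where the BvM property can fail \cite{CR,RR}. Nor is anything claimed about credible balls in strong norms, which can behave badly even when $\theta$ is drawn from the prior \cite{F}.

\section{Stable convergence and scores of a prior}\label{prel}

Throughout, $S$ and $\Theta$ are standard Borel spaces, $(P_\theta)$ is a Markov kernel from $\Theta$ to $S$, and $\pi$ is a probability on $\Theta$. We work on $\Theta\times S^\infty$ with $P(d\theta,dx)=\pi(d\theta)P_\theta^\infty(dx)$, and $E_\theta$ is expectation given $\theta$. The map $\theta\mapsto P_\theta$ need not be injective, so that $\theta$ may include latent variables. Up to null sets, $\mu$ is measurable with respect to $\G_\infty=\sigma(\cup_n\G_n)$. We write $\norm{\nu}_{TV}=\sup_{\abs\phi\leq1}\abs{\nu(\phi)}$.

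Let $N$ be a kernel, that is, a random probability measure, on $\R^d$. Recall that $Y_n\to N$ {\em stably} if $E\{I_H\phi(Y_n)\}\to E\{I_HN(\phi)\}$ for all events $H$ and all $\phi\in C_b$. Following \cite{CLP}, $Y_n\to N$ {\em stably in strong sense} if $E(\phi(Y_n)\mid\G_n)\to N(\phi)$ in probability for all $\phi\in C_b$. Both notions are unaffected by $o_P(1)$ terms. By a subsequence argument, the second follows from convergence in probability of the conditional characteristic functions or, for Gaussian $N$, of all conditional moments.

Two known facts are needed. The first is Lemma 1 of \cite{BCPR11}. The second follows from Theorem 2.2 of \cite{C} and Lemma 3 of \cite{BCPR11}.

\begin{itemize}
\item[{\bf (S1)}] Let $C_n$ be $\G_n$-measurable and $D_n$ be $\G_\infty$-measurable. If $C_n\to M$ stably and $D_n\to N$ stably in strong sense, then $(C_n,D_n)\to M\times N$ stably.
\item[{\bf (S2)}] Let $(\zeta_n)$ be uniformly bounded martingale differences such that $E(\zeta_{n+1}^2\mid\G_n)\to\eta$ a.s. Then, for each $\phi\in C_b$,
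\begin{equation*}
E\Bigl\{\phi\Bigl(\sqrt n\sum_{k>n}\zeta_k/k\Bigr)\,\Big|\,\G_n\Bigr\}\asto\N(0,\eta)(\phi).
\end{equation*}
\end{itemize}

Let $L_0^2(P_\theta)$ be the space of centred functions in $L^2(P_\theta)$, with norm $\norm\cdot_\theta$ and inner product $\langle\cdot,\cdot\rangle_\theta$. A {\em field} is a Borel function $g(\theta,x)=g_\theta(x)$ such that $g_\theta\in L_0^2(P_\theta)$ a.s. Put
\begin{equation*}
W_n(g)=\frac1{\sqrt n}\sum_{k=1}^ng_\theta(X_k).
\end{equation*}
The classical CLT, applied given $\theta$, yields $W_n(g)\to\N(0,\norm g_\theta^2)$ stably. If $E\norm g_\theta^2<\infty$, second moments converge too, so that $(W_n(g)^2)$ is uniformly integrable.

A {\em chart} of $\pi$ consists of a Borel set $\Theta_0\subset\Theta$ and an injective Borel map $\theta\mapsto(\lambda,\tau)$ from $\Theta_0$ into $L\times\R$, with $L$ standard Borel. We identify $\Theta_0$ with its image and write $\theta+\delta$ for $(\lambda,\tau+\delta)$. Two conditions are required.

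\begin{itemize}
\item[{\bf (C1)}] The restriction of $\pi$ to $\Theta_0$ is absolutely continuous with respect to $\rho=\nu\otimes\text{Lebesgue}$, for some probability $\nu$ on $L$.
\item[{\bf (C2)}] There is a field $\ell$, null outside $\Theta_0$, such that for $\pi$-almost all $\theta\in\Theta_0$
\begin{equation*}
\int\Bigl\{\sqrt{dP_{\theta+\delta}}-\sqrt{dP_\theta}-\frac\delta2\,\ell_\theta\sqrt{dP_\theta}\Bigr\}^2=o(\delta^2)
\end{equation*}
as $\delta\to0$ with $\theta+\delta\in\Theta_0$.
\end{itemize}

We call $\ell$ the {\em score} of the chart. Condition (C1) says that $\tau$ has a conditional density given $\lambda$, and no regularity is asked of this density. Condition (C2) is differentiability in quadratic mean. It holds if $\ell_\theta$ is bounded and $dP_{\theta+\delta}/dP_\theta=1+\delta\ell_\theta+O(\delta^2)$ uniformly on $S$. Splitting $\Theta_0$ into countably many Borel sets gives new charts, with the same score on each piece.

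Fix a countable family of charts, with domains $\Theta_j$ and scores $\ell^j$. Let $\T_\theta$ be the closed linear span of the $\ell^j_\theta$ in $L_0^2(P_\theta)$. A field $g$ is {\em tangent} if $g_\theta\in\T_\theta$ a.s. The prior is {\em full} if the charts can be chosen so that $\T_\theta=L_0^2(P_\theta)$ a.s. Any prior which is absolutely continuous with respect to a full prior is full.

Finally, a Borel function $\psi:\Theta\to\R$ has {\em gradient} $g$ if $g$ is a tangent field and, in each chart $j$, for $\pi$-almost all $\theta\in\Theta_j$,
\begin{equation*}
\psi(\theta+\delta)-\psi(\theta)=\delta\,\langle g,\ell^j\rangle_\theta+o(\delta)\quad\text{as }\delta\to0\text{ with }\theta+\delta\in\Theta_j.
\end{equation*}
When $\T_\theta$ is the tangent space of the model, $g_\theta$ is the efficient influence function and $\norm g_\theta^2$ is the usual information bound; see \cite[Chapter 25]{V}.

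\section{Main results}\label{res}

We begin with arbitrary priors. Charts play no role here.

\begin{thm}\label{first}
For bounded Borel $f$, the following conditions are equivalent.
\begin{itemize}
\item[{\bf (i)}] $D_n$ converges stably in strong sense to some kernel.
\item[{\bf (ii)}] $n\var(Z\mid\G_n)\Pto V$ for some real random variable $V$.
\item[{\bf (iii)}] For some $V$ with $0\leq V\leq\sigma^2$, one has $D_n\to\N(0,V)$ stably in strong sense and
\begin{equation*}
(C_n,D_n)\longrightarrow\N(0,\sigma^2-V)\times\N(0,V)\quad\text{stably}.
\end{equation*}
\end{itemize}
Moreover, $C_n\Pto0$ if and only if they hold with $V=\sigma^2$. If
\begin{equation}\label{summ}
\sum_jE\bigl(C_{2^j}^2\bigr)<\infty,
\end{equation}
then $C_n\asto0$ and $E(\phi(D_n)\mid\G_n)\asto\N(0,\sigma^2)(\phi)$ for each $\phi\in C_b$.
\end{thm}

\begin{proof}
Since $f$ is bounded, $(W_n)$ is bounded in $L_q$ for every $q$. So are $C_n=E(W_n\mid\G_n)$ and $D_n$. As $n\var(Z\mid\G_n)=E(D_n^2\mid\G_n)$, (i) implies (ii). Clearly (iii) implies (i).

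\medskip
{\bf (ii) implies (iii).} Let $m_p(n)=E((-D_n)^p\mid\G_n)$ and let $\gamma_p$ be the $p$-th moment of $\N(0,V)$. We prove that $m_p(n)\to\gamma_p$ in probability, hence in every $L_q$. This is true for $p\leq2$. Suppose it is true up to some $p\geq2$. Fix $\epsilon\in(0,1)$ and put $n'=n+\lceil\epsilon n\rceil$, $\epsilon_n=(n'-n)/n$ and
\begin{equation*}
A=\sqrt n\,(Z-Z_{n'}),\quad J=\sqrt n\,(Z_{n'}-Z_n),\quad\Delta=\frac1{\sqrt n}\sum_{k=n+1}^{n'}\bigl(f(X_k)-Z_n\bigr).
\end{equation*}
Then $A+J=-D_n$ and $E(\Delta\mid\theta,\G_n)=\epsilon_n(A+J)$. Conditioning once on $(\theta,\G_n)$ and once on $\G_{n'}$,
\begin{align*}
\epsilon_n\,m_{p+1}(n)&=E\bigl\{(A+J)^p\Delta\mid\G_n\bigr\}\\
&=\sum_{i=0}^p\binom pi(1+\epsilon_n)^{-(p-i)/2}E\bigl\{m_{p-i}(n')J^i\Delta\mid\G_n\bigr\}.
\end{align*}
By induction, $m_{p-i}(n')$ can be replaced by $m_{p-i}(n)$, with an error tending to $0$ in $L_1$. After this replacement the term $i=0$ vanishes, because $E(\Delta\mid\G_n)=0$. For $i=1$, since $E(A\mid\G_{n'})=0$,
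\begin{equation*}
E(J\Delta\mid\G_n)=E\{(A+J)\Delta\mid\G_n\}=\epsilon_n\,m_2(n).
\end{equation*}
Let $i\geq2$, and let $c$ denote constants not depending on $n$ or $\epsilon$. We have $\norm\Delta_8\leq c\sqrt{\epsilon_n}$, while $J=-E(D_n\mid\G_{n'})$ is bounded in every $L_q$ and
\begin{equation*}
EJ^2=Em_2(n)-\frac{Em_2(n')}{1+\epsilon_n}\longrightarrow\frac{\epsilon\,EV}{1+\epsilon}.
\end{equation*}
By H\"older's inequality,
\begin{equation*}
\limsup_nE\abs{m_{p-i}(n)J^i\Delta}\leq\limsup_n\,(EJ^2)^{3/4}\,\bigl\lVert m_{p-i}(n)\abs J^{i-3/2}\bigr\rVert_8\,\norm\Delta_8\leq c\,\epsilon^{5/4}.
\end{equation*}
Dividing by $\epsilon$ gives $\limsup_nE\abs{m_{p+1}(n)-pV\gamma_{p-1}}\leq c\,\epsilon^{1/4}$. Since $\epsilon$ is arbitrary and $pV\gamma_{p-1}=\gamma_{p+1}$, the induction is complete. Hence $D_n\to\N(0,V)$ stably in strong sense.

Next, let $Y$ be bounded and $\G_\infty$-measurable. Approximating $Y$ by $E(Y\mid\G_n)$, one gets
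\begin{equation*}
E\bigl(Ye^{iuC_n}e^{-u^2V/2}\bigr)=E\bigl(Ye^{iuW_n}\bigr)+o(1)\longrightarrow E\bigl(Ye^{-u^2\sigma^2/2}\bigr).
\end{equation*}
Take $Y=I_He^{u^2V/2}$, where $H\in\G_\infty$ and $V$ is bounded on $H$. Then $E(I_He^{iuC_n})\to E(I_He^{-u^2(\sigma^2-V)/2})$. The left side has modulus at most $P(H)$, which forces $V\leq\sigma^2$ a.s. It follows that $C_n\to\N(0,\sigma^2-V)$ stably, and (S1) gives (iii).

\medskip
{\bf The case $V=\sigma^2$.} If (iii) holds with $V=\sigma^2$, then $C_n\to0$ in probability. For the converse, let $\zeta_k=f(X_k)-Z_{k-1}$ and note that
\begin{equation*}
\mu_{k+1}(f)-\mu_k(f)=\frac{\zeta_{k+1}}{k+1}-\frac{C_k}{\sqrt k\,(k+1)}.
\end{equation*}
Summing over $k\geq n$,
\begin{equation}\label{ident}
D_n=-\sqrt n\sum_{k>n}\frac{\zeta_k}k+R_n,\qquad R_n=\sqrt n\sum_{k\geq n}\frac{C_k}{\sqrt k\,(k+1)}-C_n.
\end{equation}
Fact (S2) applies with $\eta=\sigma^2$. Also $\sqrt n\sum_{k\geq n}k^{-1/2}(k+1)^{-1}\leq2$, so that $E\abs{R_n}\leq3\sup_{k\geq n}E\abs{C_k}$. If $C_n\to0$ in probability, this tends to $0$ and $D_n\to\N(0,\sigma^2)$ stably in strong sense.

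Finally, assume \eqref{summ}. Since $\sqrt n\,C_n=\sum_{k\leq n}f(X_k)-nZ_n$ is a martingale, Doob's inequality gives
\begin{equation*}
E\Bigl\{\max_{2^{j-1}\leq n\leq2^j}C_n^2\Bigr\}\leq8\,E\bigl(C_{2^j}^2\bigr).
\end{equation*}
Thus $C_n^*=\sup_{k\geq n}\abs{C_k}$ decreases to $0$ a.s. and in $L_2$. The supermartingale $E(C_n^*\mid\G_n)$ then tends to $0$ a.s. As $\abs{R_n}\leq3C_n^*$, the last claim follows from \eqref{ident} and (S2).
\end{proof}

We turn to the main result. From now on, $\psi$ has gradient $g$, and
\begin{equation*}
V=\norm g_\theta^2,\qquad Y_n=\sqrt n\,\bigl(T_n-\psi(\theta)\bigr),
\end{equation*}
where $T_n$ is any real $\G_n$-measurable random variable. Let $Q_n$ be the conditional law of $Y_n$ given $\G_n$.

\begin{thm}\label{main}
Suppose $V$ depends on $\theta$ only through $P_\theta$. The following conditions are equivalent.
\begin{itemize}
\item[{\bf (a)}] There is a bounded Borel function $h>0$ on $\Theta$ such that $E(hV)<\infty$ and
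\begin{equation*}
\limsup_nE\bigl\{h\,(Y_n^2\wedge c)\bigr\}\leq E(hV)\quad\text{for all }c>0.
\end{equation*}
\item[{\bf (b)}] $Y_n-W_n(g)\Pto0$.
\item[{\bf (c)}] $Y_n\to\N(0,V)$ stably in strong sense.
\end{itemize}
If $V>0$ a.s., they are also equivalent to
\begin{itemize}
\item[{\bf (d)}] $\norm{Q_n-\N(0,V)}_{TV}\Pto0$.
\end{itemize}
\end{thm}

Condition (a) is a weak way of saying that $T_n$ attains the information bound. It holds, with $h=1$, if $\limsup_nEY_n^2\leq EV<\infty$. It also holds, with $h=1/(1+V)$, if $Y_n\to\N(0,V)$ in distribution given $\theta$, for $\pi$-almost all $\theta$. No regularity or uniformity is asked of $T_n$.

The proof uses two lemmas, both proved in the Appendix. They hold for arbitrary $T_n$. The first is an asymptotic integration by parts.

\begin{lem}\label{ibp}
Let $k$ be a tangent field with $E\{(1+\norm g_\theta)\norm k_\theta\}<\infty$. If $\phi\in C^2(\R)$ and $\phi,\phi',\phi''$ are bounded, then
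\begin{equation*}
E\bigl\{\phi(Y_n)\,W_n(k)-\phi'(Y_n)\,\langle g,k\rangle_\theta\mid\G_n\bigr\}\longrightarrow0\quad\text{in }L_1.
\end{equation*}
\end{lem}

\begin{lem}\label{equi}
If $V>0$ a.s., then $\lim_{t\to0}\limsup_nE\norm{Q_n*\delta_t-Q_n}_{TV}=0$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
In this proof, $W_n$ stands for $W_n(g)$.

\medskip
{\bf (a) implies (b).} Since $h>0$, condition (a) makes $(Y_n)$ tight. Take any subsequence along which $(Y_n,W_n,h,V)$ converges in distribution, and call $(Y,W,h,V)$ the limit. Then $E(hY^2)\leq E(hV)$ by (a), and $E(hW^2)\leq E(hV)$ by Fatou's lemma. The sequence $(hW_n)$ is bounded in $L_2$. Hence Lemma \ref{ibp}, with $k=hg$, gives
\begin{equation*}
E\{h\,\phi(Y)\,W\}=E\{hV\phi'(Y)\}.
\end{equation*}
Take $\phi(y)=c\sin(y/c)$ and let $c\to\infty$. By dominated convergence, $E(hYW)=E(hV)$. Therefore $E\{h(Y-W)^2\}\leq0$, so that $Y=W$ a.s. As the subsequence is arbitrary, (b) holds.

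\medskip
{\bf (b) implies (c).} Fix $K>0$. Let $H=\{V\leq K\}$, $V_n=E(I_HV\mid\G_n)$ and
\begin{equation*}
\chi_n(u)=E\bigl(I_He^{iuW_n}\mid\G_n\bigr),
\end{equation*}
computed from a regular conditional distribution. Since $V$ is a function of $\mu$, martingale convergence gives $V_n\to I_HV$ and $P(H\mid\G_n)\to I_H$ in $L_1$. Apply Lemma \ref{ibp} with $k=I_Hg$ to the real and imaginary parts of $\phi(y)=e^{iuy}$. By (b), and since $(I_HW_n)$ is bounded in $L_2$, one can replace $Y_n$ by $W_n$. The result is
\begin{equation*}
\chi_n'(u)=-u\,V_n\,\chi_n(u)+\varepsilon_n(u),
\end{equation*}
where $E\abs{\varepsilon_n(u)}\to0$ and $E\abs{\varepsilon_n(u)}\leq\sqrt K+\abs uK$. As $V_n\leq K$,
\begin{equation*}
\chi_n(u)=e^{-u^2V_n/2}\Bigl\{P(H\mid\G_n)+\int_0^ue^{s^2V_n/2}\varepsilon_n(s)\,ds\Bigr\}\longrightarrow I_He^{-u^2V/2}\quad\text{in }L_1.
\end{equation*}
Letting $K\to\infty$ shows that $W_n\to\N(0,V)$ stably in strong sense. By (b), so does $Y_n$.

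\medskip
{\bf (c) implies (a).} The function $h=1/(1+V)$ is bounded and $\G_\infty$-measurable. Hence
\begin{equation*}
E\{h(Y_n^2\wedge c)\}\longrightarrow E\Bigl\{h\int(y^2\wedge c)\,\N(0,V)(dy)\Bigr\}\leq E(hV).
\end{equation*}

{\bf (c) is equivalent to (d) when $V>0$.} Plainly (d) implies (c). Assume (c) and fix $\epsilon>0$. Weak convergence of probabilities implies pointwise convergence of the densities of their convolutions with $\N(0,\epsilon)$. By Scheff\'e's lemma and a subsequence argument,
\begin{equation*}
E\norm{Q_n*\N(0,\epsilon)-\N(0,V+\epsilon)}_{TV}\longrightarrow0.
\end{equation*}
Thus $\limsup_nE\norm{Q_n-\N(0,V)}_{TV}$ is at most
\begin{equation*}
\int\limsup_nE\norm{Q_n*\delta_t-Q_n}_{TV}\,\N(0,\epsilon)(dt)+E\norm{\N(0,V+\epsilon)-\N(0,V)}_{TV}.
\end{equation*}
Both terms tend to $0$ with $\epsilon$, the first by Lemma \ref{equi}.
\end{proof}

\begin{rem}\label{cover}
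Suppose $V>0$ a.s. and some $T_n$ satisfies (a). By (c), the posterior $\alpha$-quantile of $\psi$ is $T_n+z_\alpha\sqrt{V/n}+o_P(n^{-1/2})$, where $z_\alpha$ is the standard normal quantile. So the posterior median satisfies (b), and the auxiliary estimator $T_n$ need never be computed. Further, let $I_n$ be the equal-tailed credible interval of level $1-\alpha$. By (b) and the CLT given $\theta$,
\begin{equation*}
P\bigl(\psi(\theta)\in I_n\mid\theta\bigr)\Pto1-\alpha.
\end{equation*}
The average coverage of a credible interval is always nominal. The point here is that coverage is asymptotically correct conditionally on $\theta$.
\end{rem}

For linear functionals and full priors, the empirical mean satisfies (b) exactly. In the next result, $C_n$ and $W_n$ are also viewed as processes indexed by $f$, and $\mathbb G_\mu$ is the law of the $\mu$-Brownian bridge.

\begin{cor}\label{lin}
Suppose the prior is full.
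\begin{itemize}
\item[(1)] If $0<\sigma^2<\infty$ a.s., then $\norm{P(W_n\in\cdot\mid\G_n)-\N(0,\sigma^2)}_{TV}\Pto0$.
\item[(2)] If $Ef(X_1)^2<\infty$, then $C_n\to0$ in $L_2$ and $(C_n,D_n)\to\delta_0\times\N(0,\sigma^2)$ stably.
\item[(3)] Let $\mathcal F$ be a countable, uniformly bounded VC class, and let $\norm\cdot$ be the supremum norm over $\mathcal F$. Then $E\norm{C_n}\to0$ and
\begin{equation*}
\sup_\Phi\,\bigl\lvert E\bigl(\Phi(W_n)\mid\G_n\bigr)-\mathbb G_\mu(\Phi)\bigr\rvert\longrightarrow0\quad\text{in outer probability.}
\end{equation*}
Here $\Phi$ ranges over the $1$-Lipschitz maps $\ell^\infty(\mathcal F)\to[-1,1]$ which are measurable for the cylinder $\sigma$-field.
\end{itemize}
\end{cor}

\begin{proof}
Split the charts so that $P_\theta(f^2)$ is bounded on each of them. With $\xi_\delta=\sqrt{dP_{\theta+\delta}}$,
\begin{equation*}
P_{\theta+\delta}(f)-P_\theta(f)=\int f\,(\xi_\delta+\xi_0)(\xi_\delta-\xi_0).
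\end{equation*}
The factor $f(\xi_\delta+\xi_0)$ is bounded in $L^2$ and tends weakly to $2f\xi_0$. By (C2), $\psi=P_\theta(f)$ has gradient $g=f-P_\theta(f)$. Condition (b) holds for $T_n=\mu_n(f)$, which proves (1). Lemma \ref{ibp} with $\phi=1$ gives $E\abs{C_n}\to0$. Then (2) follows from uniform integrability of $(C_n^2)$, condition (c) and (S1).

For (3), we use standard properties of VC classes \cite[Chapter 2]{VW}. For each $\theta$, the class $\mathcal F$ is Donsker and totally bounded in $L^2(P_\theta)$, and the squared differences of its members form a Glivenko--Cantelli class. Also, $\sup_{n,\theta}E_\theta\norm{W_n}^2<\infty$.

Write $\mathcal F=\{f_1,f_2,\ldots\}$ and fix $r$. Let $\kappa_n(f)$ be the first of $f_1,\ldots,f_r$ which is closest to $f$ in $L^2(\mu_n)$. This is a $\G_n$-measurable choice. The distance $d_{n,r}=\sup_f\norm{f-\kappa_n(f)}_{L^2(\mu)}$ satisfies $\lim_r\limsup_nd_{n,r}=0$ a.s. Asymptotic equicontinuity given $\theta$ and dominated convergence then yield
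\begin{equation*}
\lim_r\limsup_nE\norm{W_n-W_n\circ\kappa_n}=0.
\end{equation*}
Put $e_{n,r}=E(\norm{W_n-W_n\circ\kappa_n}\mid\G_n)$. Since $\norm{C_n}\leq\max_{j\leq r}\abs{C_n(f_j)}+e_{n,r}$, the first claim follows from (2).

Next, $x\mapsto\Phi(x\circ\kappa_n)$ is a $1$-Lipschitz function of $(x(f_1),\ldots,x(f_r))$. So the supremum in (3) is bounded by the sum of three terms. The first is $e_{n,r}$. The second is the bounded Lipschitz distance between the conditional law of $(W_n(f_j))_{j\leq r}$ and the corresponding marginal of $\mathbb G_\mu$. It tends to $0$ in probability, by (c) applied to linear combinations of the $f_j$. The third is the expected modulus of continuity of the $\mu$-Brownian bridge at $d_{n,r}$. Let $n\to\infty$ and then $r\to\infty$.
\end{proof}

\section{Applications}\label{appl}

Several of the priors below are described by the following condition.

\begin{itemize}
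\item[{\bf ($*$)}] The parameter $\theta$ consists of countably many real variables $\tau_j$ and possibly of other variables. Each $\tau_j$ has an absolutely continuous conditional law given all the rest of $\theta$.
\end{itemize}

Under ($*$), each $\tau_j$ satisfies (C1) with $\Theta_0=\Theta$, and only (C2) needs checking.

\subsection{The centre of a symmetric density}

Let $\theta=(q,\tau)$ and $P_\theta(dx)=q(x-\tau)\,dx$, where $q$ is a symmetric density on $\R$ with finite Fisher information $I(q)$. For BvM theorems at a fixed $q$, under specific priors, see \cite{Ch}.

\begin{cor}
Let $q$ have any prior, and let $\tau$ have an absolutely continuous conditional law given $q$. Then conditions (a)--(d) hold for $\psi=\tau$, with $V=1/I(q)$ and $T_n$ the posterior median.
\end{cor}

\begin{proof}
Use the single chart with $\lambda=q$. Since $\sqrt q$ has a square integrable derivative, (C2) holds with $\ell=-(q'/q)(\cdot-\tau)$. The gradient of $\psi$ is $\ell/I(q)$. Stone \cite{St} constructed estimators such that $\sqrt n(T_n-\tau)\to\N(0,1/I(q))$ in distribution for every such $(q,\tau)$. They satisfy (a), and Remark \ref{cover} applies.
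\end{proof}

\subsection{Missing data}

In the model of Robins and Ritov \cite{RoR}, an observation is $(O,R,RB)$. The covariate $O$ has a known law $m$. Given $O$, the indicators $R$ and $B$ are independent, with means $a(O)$ and $b(O)$. The function $a\geq\epsilon>0$ is known, and the target is $\psi=\int b\,dm$. Suppose
\begin{equation*}
\log\frac b{1-b}=\sum_j\tau_je_j,
\end{equation*}
where the series converges $m$-a.e. and the $e_j$ are bounded functions spanning a dense subspace of $L^2(m)$.

\begin{cor}
Under ($*$), conditions (a)--(d) hold with $V=\int b(1-b)/a\,dm$ and $T_n$ the posterior median.
\end{cor}

\begin{proof}
The scores are $\ell^j=R\,e_j(O)(B-b(O))$. The field $g=R(B-b(O))/a(O)$ is tangent, and $\langle g,\ell^j\rangle_\theta=\int e_j\,b(1-b)\,dm=\partial_j\psi$. Let $r=\lfloor\sqrt n\rfloor$, $\hat b=E(b\mid\G_r)$ and
\begin{equation*}
T_n=\int\hat b\,dm+\frac1{n-r}\sum_{i=r+1}^n\frac{R_i\,(B_i-\hat b(O_i))}{a(O_i)}.
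\end{equation*}
Given $(\theta,\G_r)$, the difference $T_n-\psi-(n-r)^{-1}\sum_{i=r+1}^ng_\theta(X_i)$ is centred, with variance at most $\int(b-\hat b)^2dm/\{\epsilon(n-r)\}$. Since $b$ is determined by $\mu$, martingale convergence gives $E\int(b-\hat b)^2dm\to0$. Hence (b) holds.
\end{proof}

No smoothness of $a$ or $b$ is assumed, and the posterior does not use $a$. The failures of such posteriors described in \cite{RBGK,RoR} are thus not seen when $b$ is drawn from the prior.

\subsection{Singular priors}

Let $S=\{0,1\}$ and $f(x)=x$, and let $\pi$ be the law of $Z$. The stable limit of $C_n$ is found in \cite[Corollary 4]{BCPR09} when $\pi$ has no singular continuous part. It is conjectured there that, if $\pi$ is singular continuous, $C_n$ converges stably to a non-null limit.

Take $Z=\sum_j\varepsilon_j2^{-j}$, with independent binary digits and $r_j=P(\varepsilon_j=1)$.

\begin{cor}\label{sing}
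In both the following cases, $\pi$ is singular continuous.
\begin{itemize}
\item[(1)] If $r_j=\frac12+\frac1{4\sqrt j}$, then $C_n\Pto0$. Hence $D_n\to\N(0,Z(1-Z))$ stably in strong sense.
\item[(2)] If $r_j\in\{0,\frac12\}$ and each value occurs in arbitrarily long runs, then $C_n$ does not converge in distribution.
\end{itemize}
\end{cor}

\begin{proof}
There are no atoms, since $\prod_j\max(r_j,1-r_j)=0$. Singularity follows from Kakutani's theorem \cite{K}, since $\sum_j(r_j-\frac12)^2=\infty$. Let $2^k\leq\sqrt n<2^{k+1}$ and $2\leq d<k$. We claim that
\begin{equation}\label{flat}
E\abs{C_n}\leq6\cdot2^{-d}+\sum_{j=k-d+1}^{k+d}\abs{r_j-1/2}.
\end{equation}
Let $s_n$ be the sign of $C_n$, and put $F(z)=E(s_n\mid Z=z)$ and $G(z)=E(s_nW_n\mid Z=z)$. Then $E\abs{C_n}=EG(Z)$. Differentiating the Bernoulli likelihood gives
\begin{equation*}
G(z)=z(1-z)F'(z)/\sqrt n,\qquad\abs G\leq1/2,\qquad\abs{G'}\leq2\sqrt n.
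\end{equation*}
Let $Z'$ have the same first $k-d$ digits as $Z$, followed by independent fair digits. Couple the next $2d$ digits optimally. Then $\abs{EG(Z)-EG(Z')}$ is at most the sum in \eqref{flat} plus $2\sqrt n\,2^{-k-d}\leq4\cdot2^{-d}$. Given its first $k-d$ digits, $Z'$ is uniform on an interval $I$ of length $2^{d-k}$. An integration by parts gives $\abs{\int_IG}\leq2/\sqrt n$, so that $\abs{EG(Z')}\leq2\cdot2^{-d}$. This proves \eqref{flat}, and (1) follows from \eqref{flat} and Theorem \ref{first}.

In case (2), take $n=4^k$. If $k$ is in the middle of longer and longer runs of the value $\frac12$, then $C_n\to0$ by \eqref{flat}. Suppose instead that $r_j=0$ for $k-d<j\leq k+d$. Then $Z$ is within $2^{-k-d}$ of the grid $2^{d-k}\mathbb Z$. If $T$ is a grid point nearest to $\mu_n(f)$,
\begin{equation*}
\sqrt n\,\abs{T-Z}\leq2^{-d}+2\abs{W_n}\,I_{\{\abs{W_n}\geq2^{d-2}\}}.
\end{equation*}
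Along longer and longer runs of zeros, therefore, $ED_n^2\leq nE(T-Z)^2\to0$. Along this subsequence $C_n\to\N(0,Z(1-Z))$ stably, and $0<Z<1$ a.s.
\end{proof}

By (2), some assumption on the prior is needed for a limit to exist. By (1), charts are not necessary for a Gaussian limit in the weak sense. Oscillations similar to those in (2) are known for Gaussian observations; see \cite{WV}.

\subsection{Mixtures and other full priors}

Let $K$ be a Markov kernel into $S$ and
\begin{equation}\label{mix}
\mu=\sum_jp_jK_j,\qquad K_j=K(\xi_j,\cdot),
\end{equation}
where the $\xi_j$ are random and are part of $\theta$. The weights are of one of the forms
\begin{gather*}
p_j=\tau_j\prod_{i<j}(1-\tau_i),\quad\text{with }0<\tau_j<1\text{ and }\prod_j(1-\tau_j)=0;\\
p_j=\tau_j\Big/\sum_i\tau_i,\quad\text{with }\tau_j>0\text{ and }\sum_j\tau_j<\infty.
\end{gather*}
The first form, with ($*$), covers Dirichlet and Pitman--Yor weights. The second covers the ranked jumps of a subordinator with infinite, absolutely continuous L\'evy measure.

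\begin{cor}\label{fullcor}
Under ($*$), each of the following priors is full, so that Corollary \ref{lin} applies.
\begin{itemize}
\item[(1)] $\mu$ is given by \eqref{mix} with $K_j=\delta_{\xi_j}$.
\item[(2)] $\mu$ is given by \eqref{mix} with $\xi_j=(a_j,\Sigma_j)$ and $K_j$ the nonsingular normal law $\N_d(a_j,\Sigma_j)$. Almost surely, the closure of $\{\xi_j:j\geq1\}$ contains $B\times\{\Sigma_1\}$ for some ball $B$ centred at $a_1$.
\item[(3)] The $\tau_j\in(0,1)$ are the splitting ratios of $\mu$ along a sequence of nested binary partitions which generate the Borel $\sigma$-field.
\item[(4)] $d\mu/dm$ is proportional to $\exp(\sum_j\tau_je_j)$ for a probability $m$. The $e_j$ are bounded, the series converges uniformly, and $1,e_1,e_2,\ldots$ span a dense subspace of $L^2(m)$.
\end{itemize}
\end{cor}

The condition in (2) holds if the $\xi_j$ are i.i.d. with full support. It also holds if the $a_j$ are i.i.d. with full support and the $\Sigma_j$ all equal one random matrix.

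\begin{proof}
Consider \eqref{mix}. For weights of the first form, put $t_j=\prod_{i<j}(1-\tau_i)$ and $M_j=t_j^{-1}\sum_{i\geq j}p_iK_i$. Then $\mu$ is affine in $\tau_j$, with derivative $t_j(K_j-M_{j+1})$. This signed measure has a bounded density $\ell^j$ with respect to $\mu$, so that (C2) holds. If $g\in L_0^2(\mu)$ is orthogonal to all the $\ell^j$, then $K_j(g)=M_{j+1}(g)$ for all $j$. Since $M_j=\tau_jK_j+(1-\tau_j)M_{j+1}$ and $M_1(g)=\mu(g)=0$, induction gives
\begin{equation}\label{ortho}
K_j(g)=0\quad\text{for all }j.
\end{equation}
For weights of the second form, the scores are $(dK_j/d\mu-1)/\sum_i\tau_i$. They are bounded, and orthogonality again gives \eqref{ortho}.

In case (1), \eqref{ortho} means that $g=0$ $\mu$-a.s. In case (2), note that $g\in L^2(K_1)$. The map $\xi\mapsto dK(\xi,\cdot)/dK_1$ is continuous into $L^2(K_1)$ near $\xi_1$. By \eqref{ortho}, $\N_d(a,\Sigma_1)(g)=0$ for all $a$ near $a_1$. Thus the Laplace transform of $g\,dK_1$ vanishes near the origin, and $g=0$ a.e.

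In case (3), suppose $\tau$ is the fraction of the mass of $B_0\cup B_1$ given to $B_0$. Changing $\tau$ by $\delta$ multiplies $\mu$ by $1+\delta\ell$, where $\ell=I_{B_0}/\tau-I_{B_1}/(1-\tau)$. These Haar functions span a dense subspace of $L_0^2(\mu)$. In case (4), the scores are $e_j-\mu(e_j)$, and $d\mu/dm$ is bounded away from $0$ and $\infty$.
\end{proof}

\subsection{Gaussian process priors}

For these priors, condition (a) is automatic. No auxiliary estimator is needed, and the prior need not be full.

Let $S$ be a compact metric space, $m$ a probability on $S$, and $w$ a centred Gaussian process on $S$ with continuous paths. Put
\begin{equation*}
\mu(dx)=p(x)\,m(dx),\qquad p=e^w\Big/\int e^w\,dm.
\end{equation*}
Write $w=\sum_j\tau_je_j$, where $(e_j)$ is an orthonormal basis of the reproducing kernel Hilbert space $\mathbb H$ and the $\tau_j$ are i.i.d. standard normal. We take as $\Theta$ the set of sequences $(\tau_j)$ for which the series converges uniformly; it has probability one. The scores are $\ell^j=e_j-\mu(e_j)$.

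\begin{cor}\label{gauss}
Suppose $E\psi^2<\infty$ and $\psi$ is $C^1$ in each finite set of coordinates. Suppose also that $\partial_j\psi=\langle k,\ell^j\rangle_\theta$ for all $j$, where the field $k$ depends on $\theta$ only through $\mu$ and $E\norm k_\theta^2<\infty$. Let $g_\theta$ be the projection of $k_\theta$ on $\T_\theta$ and $V=\norm g_\theta^2$. Then
\begin{equation}\label{bl}
n\,E\var(\psi\mid\G_n)\leq EV\quad\text{for all }n.
\end{equation}
Hence (a)--(c) hold with $T_n=E(\psi\mid\G_n)$, and so does (d) if $V>0$ a.s.
\end{cor}

\begin{proof}
Fix the data and let $\pi_n$ be the posterior. It has a strictly positive density with respect to $\pi$. Under $\pi_n$, given $(\tau_j:j>r)$, the vector $(\tau_1,\ldots,\tau_r)$ has a density $e^{-\Lambda}$ with
\begin{equation*}
\nabla^2\Lambda=\mathrm{Id}+n\Gamma,\qquad\Gamma_{ij}=\langle\ell^i,\ell^j\rangle_\theta.
\end{equation*}
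By the Brascamp--Lieb inequality \cite[Theorem 4.1]{BL}, the variance of $\psi$ under this density is at most the mean of $\nabla\psi^T(\nabla^2\Lambda)^{-1}\nabla\psi$. Writing $\ell_a=\sum_{j\leq r}a_j\ell^j$,
\begin{equation*}
\nabla\psi^T(\mathrm{Id}+n\Gamma)^{-1}\nabla\psi=\sup_{a\in\R^r}\bigl\{2\langle g,\ell_a\rangle_\theta-\abs a^2-n\norm{\ell_a}_\theta^2\bigr\}\leq\frac Vn.
\end{equation*}
Hence $E_{\pi_n}\{\psi-E_{\pi_n}(\psi\mid\tau_j,\,j>r)\}^2\leq E_{\pi_n}(V)/n$. The tail $\sigma$-field of $(\tau_j)$ is trivial under $\pi$, and thus under $\pi_n$. Let $r\to\infty$, use reverse martingale convergence, and average over the data. This gives \eqref{bl}, which implies (a) with $h=1$.
\end{proof}

Since $\abs{\log p}\leq2\sup\abs w$, Fernique's theorem shows that Corollary \ref{gauss} applies to
\begin{gather*}
\psi=\int p^2\,dm,\quad k=2(p-\psi);\qquad\qquad\psi=\int p\log p\,dm,\quad k=\log p-\psi;\\
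\psi=\mu(f),\quad k=f-\psi,\quad\text{for any }f\in L^2(m).
\end{gather*}
In the last case, (b) gives $D_n=W_n(g)+o_P(1)$, whence $C_n=W_n(k-g)+o_P(1)$. By (c) and (S1), the CLT \eqref{clt} holds for every continuous centred Gaussian process, with
\begin{equation*}
U=\norm{k-g}_\theta^2\quad\text{and}\quad V=\norm g_\theta^2.
\end{equation*}
So $U$ and $V$ split $\sigma^2$ into its components orthogonal and tangent to the prior.

\begin{rem}
A very mild approximation property of $f$ gives almost sure convergence. Let $e=\sum_ja_je_j$ be a finite sum. Integrating by parts under the posterior in the direction $(a_j)$ gives $\sqrt n\,C_n(e)=E(\sum_ja_j\tau_j\mid\G_n)$, so that $nEC_n(e)^2\leq\norm e_{\mathbb H}^2$. Further, $EC_n(f-e)^2\leq EW_n(f-e)^2\leq c\,\norm{f-e}_{L^2(m)}^2$ with $c=E\exp(2\sup\abs w)$. Finite sums are dense in $\mathbb H$, and thus
\begin{equation*}
EC_n(f)^2\leq2c\,\inf_{e\in\mathbb H}\Bigl\{\norm{f-e}_{L^2(m)}^2+\frac1n\norm e_{\mathbb H}^2\Bigr\}.
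\end{equation*}
If $f$ is bounded and the infimum is $O((\log n)^{-u})$ for some $u>1$, then \eqref{summ} holds. By Theorem \ref{first}, for $\pi$-almost all $\theta$, the posterior of $\sqrt n\,(Z-\mu_n(f))$ then converges weakly to $\N(0,\sigma^2)$, $P_\theta^\infty$-a.s. For instance, let $w$ be Brownian motion, $m$ Lebesgue measure on $[0,1]$ and $f$ the indicator of an interval. Piecewise linear $e$ show that the infimum is $O(n^{-1/2})$.
\end{rem}

\vspace{0.6cm}

\begin{center}{\bf APPENDIX}\end{center}

\vspace{0.2cm}

\begin{lem}\label{lan}
Suppose (C2) holds at $\theta$. Let $t>0$, $t\norm\ell_\theta\leq1$ and $\theta_n=\theta+t/\sqrt n$. Along those $n$ for which $\theta_n\in\Theta_0$,
\begin{equation*}
\limsup_n\,\sup_{\abs G\leq1}\,\bigl\lvert E_{\theta_n}G-E_\theta\bigl\{G\,(1+tW_n(\ell))\bigr\}\bigr\rvert\leq t^2\norm\ell_\theta^2,
\end{equation*}
where $G$ ranges over the Borel functions of $(X_1,\ldots,X_n)$.
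\end{lem}

\begin{proof}
Put $\xi=\sqrt{dP_\theta}$, $\xi_n=\sqrt{dP_{\theta_n}}$ and $a=t^2\norm\ell_\theta^2/8$. By (C2),
\begin{equation*}
\langle\xi,\xi_n\rangle=1-\frac an+o(1/n),\qquad\sqrt n\,\langle\ell\xi,\xi_n\rangle\longrightarrow\frac t2\norm\ell_\theta^2.
\end{equation*}
Let $\eta_n=(1+\frac t2W_n(\ell))\,\xi^{\otimes n}$. Then $\norm{\eta_n}^2=1+2a$ and
\begin{equation*}
\langle\eta_n,\xi_n^{\otimes n}\rangle=\langle\xi,\xi_n\rangle^n+\frac t2\sqrt n\,\langle\ell\xi,\xi_n\rangle\langle\xi,\xi_n\rangle^{n-1}\longrightarrow(1+2a)e^{-a}.
\end{equation*}
Hence $\norm{\xi_n^{\otimes n}-\eta_n}^2\to2+2a-2(1+2a)e^{-a}\leq4a^2$. By the Cauchy--Schwarz inequality and $a\leq1/8$, we get $\abs{E_{\theta_n}G-\int G\eta_n^2}\leq5a+o(1)$, uniformly in $G$. Finally, $\int G\eta_n^2$ differs from $E_\theta\{G(1+tW_n(\ell))\}$ by at most $\frac{t^2}4E_\theta W_n(\ell)^2=2a$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{ibp}}]
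Take $\G_n$-measurable random variables $b_n$ with $\abs{b_n}\leq1$. It suffices to show that
\begin{equation*}
\Lambda_n(k):=E\bigl[b_n\bigl\{\phi(Y_n)W_n(k)-\phi'(Y_n)\langle g,k\rangle_\theta\bigr\}\bigr]\longrightarrow0.
\end{equation*}

{\bf Reduction to one chart.} The map $\Lambda_n$ is linear. Since $E_\theta\abs{W_n(k)}\leq\norm k_\theta$,
\begin{equation}\label{unif}
\abs{\Lambda_n(k)}\leq c\,E\bigl\{(1+\norm g_\theta)\norm k_\theta\bigr\},
\end{equation}
where $c$ depends only on $\phi$. The projection of $k_\theta$ on the span of $\ell_\theta^1,\ldots,\ell_\theta^r$ can be written as $\sum_{j\leq r}h_j(\theta)\ell_\theta^j$ with $h_j$ Borel. By dominated convergence, it tends to $k$ in the norm on the right of \eqref{unif}. Multiply it by the indicator of the set where $\norm g_\theta$, $\abs{h_j}$ and $\norm{\ell^j}_\theta$, $j\leq r$, are all at most $K$, with $K$ large. Then approximate the $h_j$ by simple functions. In view of \eqref{unif}, we may assume that $k=I_A\ell$, where $\ell$ is the score of a chart, $A\subset\Theta_0$ is Borel, and $\norm g_\theta,\norm\ell_\theta\leq K$ on $A$.

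\medskip
{\bf Translation.} Fix $0<t<1/K$ and let $\delta=t/\sqrt n$. Define
\begin{equation*}
F_n(\theta)=E_\theta\bigl\{b_n\,\phi\bigl(\sqrt n\,(T_n-\psi(\theta))\bigr)\bigr\}\quad\text{on }\Theta_0,
\end{equation*}
and $F_n=0$ elsewhere in $L\times\R$. Let $v$ be a density with respect to $\rho$ of the restriction of $\pi$ to $A$, chosen to vanish outside $A$. Translations are continuous in $L^1(\rho)$. Hence
\begin{equation}\label{trans}
\int_A\{F_n(\theta+\delta)-F_n(\theta)\}\,d\pi=\int\{v(\theta-\delta)-v(\theta)\}F_n(\theta)\,d\rho\longrightarrow0.
\end{equation}
For the same reason, $A_n=\{\theta\in A:\theta+\delta\in A\}$ satisfies
\begin{equation*}
\pi(A\setminus A_n)\leq\int\abs{v(\theta+\delta)-v(\theta)}\,d\rho\longrightarrow0.
\end{equation*}

{\bf Expansion.} For almost all $\theta\in A$, along those $n$ with $\theta\in A_n$,
\begin{equation*}
u_n:=\sqrt n\,\{\psi(\theta+\delta)-\psi(\theta)\}\longrightarrow t\,\langle g,\ell\rangle_\theta.
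\end{equation*}
Apply Lemma \ref{lan} to $G=b_n\phi(\sqrt n(T_n-\psi(\theta))-u_n)$, and then Taylor's formula to $\phi$. One obtains
\begin{align*}
F_n(\theta+\delta)&=E_\theta\bigl\{b_n\,\phi(Y_n-u_n)\,(1+tW_n(\ell))\bigr\}+O(t^2)+o(1)\\
&=F_n(\theta)+t\,E_\theta\bigl[b_n\bigl\{\phi(Y_n)W_n(\ell)-\phi'(Y_n)\langle g,\ell\rangle_\theta\bigr\}\bigr]+O(t^2)+o(1).
\end{align*}
The constant in $O(t^2)$ depends only on $K$ and $\phi$, while $o(1)$ is pointwise in $\theta$. The total error in the last line is bounded uniformly in $n$ and $\theta\in A_n$, since all the other terms are. Integrate over $A_n$, and use Fatou's lemma, \eqref{trans} and $\pi(A\setminus A_n)\to0$. This gives $\limsup_n\abs{\Lambda_n(k)}=O(t)$. Let $t\to0$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{equi}}]
Write $d_H(\theta,\theta')=\norm{\sqrt{dP_\theta}-\sqrt{dP_{\theta'}}}$ and $\delta=t/\sqrt n$. Since $T_n$ is a function of $X=(X_1,\ldots,X_n)$,
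\begin{equation}\label{dual}
E\norm{Q_n*\delta_t-Q_n}_{TV}=\sup_{\abs\phi\leq1}\bigl\lvert E\phi(X,\psi-\delta)-E\phi(X,\psi)\bigr\rvert,
\end{equation}
where $\phi$ ranges over the Borel functions on $S^n\times\R$.

\medskip
{\bf A partition.} Almost surely, $g_\theta$ is a nonzero element of $\T_\theta$. So there is $j$ such that $\theta\in\Theta_j$ and $\langle g,\ell^j\rangle_\theta\neq0$. By (C2) and the definition of gradient, there is then an integer $K$ such that
\begin{equation}\label{lip}
\abs{\tau'-\tau}+d_H(\theta,\theta')\leq K\,\abs{\psi(\theta')-\psi(\theta)}
\end{equation}
for all $\theta'=(\lambda,\tau')\in\Theta_j$ with $\abs{\tau'-\tau}\leq1/K$, where $\theta=(\lambda,\tau)$. For fixed $j$ and $K$, the set of $\theta\in\Theta_j$ with this property is coanalytic. It thus contains a Borel set of the same measure, which we split according to the value of $\lfloor K\tau\rfloor$. In this way, $\Theta$ is partitioned, up to a null set, into countably many Borel sets $A$. Each $A$ lies in a chart, and \eqref{lip} holds for any two points of $A$ with the same $\lambda$.

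\medskip
{\bf The estimate on one piece.} On $A$, the map $\theta\mapsto(\lambda,\psi)$ is injective, and $\tau$ is a Lipschitz function of $\psi$ for fixed $\lambda$. Lipschitz maps send null sets to null sets. By (C1), the image of the restriction of $\pi$ to $A$ therefore has a density $v(\lambda,u)$ with respect to $\rho$. Take $v=0$ outside the image of $A$, and use $(\lambda,u)$ as coordinates on $A$. Then
\begin{align*}
E\{I_A\,\phi(X,\psi-\delta)\}&=\int v(\lambda,u+\delta)\,E_{(\lambda,u+\delta)}\phi(X,u)\,d\rho,\\
E\{I_A\,\phi(X,\psi)\}&=\int v(\lambda,u)\,E_{(\lambda,u)}\phi(X,u)\,d\rho.
\end{align*}
Wherever both densities are positive, \eqref{lip} gives
\begin{equation*}
\norm{P^n_{(\lambda,u+\delta)}-P^n_{(\lambda,u)}}_{TV}\leq2\sqrt n\,K\abs\delta=2K\abs t.
\end{equation*}
So the two expectations differ by at most
\begin{equation*}
\int\abs{v(\lambda,u+\delta)-v(\lambda,u)}\,d\rho+2K\abs t=o(1)+2K\abs t,
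\end{equation*}
uniformly in $\phi$. Given $\epsilon>0$, add these bounds over finitely many sets $A$ of total probability at least $1-\epsilon$. By \eqref{dual},
\begin{equation*}
\limsup_nE\norm{Q_n*\delta_t-Q_n}_{TV}\leq2\epsilon+c_\epsilon\abs t
\end{equation*}
for some constant $c_\epsilon$. Let $t\to0$ and then $\epsilon\to0$.
\end{proof}

\end{document}
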